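# Almost every non-orientable surface carries a regular map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of non-orientable closed surfaces of genus at most $X$ that carry no regular map is asymptotic to $cX/\sqrt{\log\log X}$, with $c>0$. The same law holds for bi-rotary maps. In particular, both kinds of map exist for a set of genera of density one. The best previous density bound for regular maps, due to Conder and Everitt, was a little over 77 per cent.

## 1. Introduction

A map on a closed surface is *regular* if its automorphism group is transitive on flags. It is *bi-rotary* if its vertices can be given local orientations, opposite along every edge, that are preserved by an arc-regular group of automorphisms.

Every orientable surface carries a regular map, but not every non-orientable surface does. Let $S_N$ be the non-orientable surface of Euler characteristic $-N$, that is, of genus $N+2$. Call $N\ge1$ a *gap* for a class of maps if $S_N$ carries no map in the class. Finding the gaps for regular maps is the "Genus Question" of Wilson and Breda d'Azevedo [15]; it is recorded as open in [12].

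**Previous results.** Conder and Everitt [4] constructed regular maps for over 77 per cent of all non-orientable genera. To my knowledge this was the best density bound. Breda d'Azevedo, Nedela and Širáň [2] proved that every prime $p\equiv1\pmod{12}$ other than $13$ is a gap, which gives $\gg X/\log X$ gaps up to $X$. Later classifications treat $N=p^2$ [7], $N=3p$ [6], odd prime powers [5, 12] and $N=pq$ [11]. Bi-rotary maps were classified for prime $N$ in [1], and Chen, Ding and Li [3] described their groups when $N$ is a prime power. Together these classifications concern $O(X\log\log X/\log X)$ values $N\le X$.

**New results.** We answer the Genus Question asymptotically. Throughout, $\mathcal C$ is the class of regular maps, the class of bi-rotary maps, or their union.

**Theorem A.** *There is a constant $\theta_{\mathcal C}\in(0,1]$ such that the number of gaps $N\le X$ for $\mathcal C$ is*
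$$(\theta_{\mathcal C}+o(1))\,\frac{c_0X}{\sqrt{\log\log X}},\qquad c_0=\frac13\Big(\frac{\pi e^{-\gamma}}{2\log2}\prod_{p\equiv3\,(4)}(1-p^{-2})\Big)^{1/2}\approx0.348,$$
*where $\gamma$ is Euler's constant.*

We also locate the gaps. Put
$$L=\log\log X,\qquad Y=2^L=(\log X)^{\log2}.$$
Let $R(B)$ be the set of positive integers $N\equiv1\pmod4$ that are divisible neither by $9$ nor by any prime $p\equiv3\pmod4$ with $3<p\le B$.

**Theorem B.** *Fix $0<\varepsilon<1/4$.*

*(a) There is $\eta>0$ such that, for all but $O(X(\log X)^{-\eta})$ of the integers $N\le X$ outside $R(Y^{1-\varepsilon})$, the surface $S_N$ carries both a regular map and a bi-rotary map.*

*(b) Among the integers $N\le X$ in $R(Y^{1+\varepsilon})$, the proportion of gaps for $\mathcal C$ tends to a limit $\theta_{\mathcal C}>0$ that does not depend on $\varepsilon$.*

The constant $\theta_{\mathcal C}$ is obtained as a limit of densities of periodic sets. We do not evaluate it.

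*Proof that Theorem B implies Theorem A.* The set $R(B)$ has period at most $36\cdot4^B$, which is $X^{o(1)}$ for $B\le Y^{5/4}$. Its density is
$$\Delta(B)=\frac13\prod_{p\le B,\ p\equiv3\,(4)}\Big(1-\frac1p\Big).$$
Mertens' theorem and the Euler product for $1-\frac13+\frac15-\cdots=\frac\pi4$ give $\Delta(Y^{1\pm\varepsilon})\sim c_0((1\pm\varepsilon)L)^{-1/2}$. By Theorem B, the number of gaps differs from $\theta_{\mathcal C}X\Delta(Y^{1+\varepsilon})$ by at most
$$X\big(\Delta(Y^{1-\varepsilon})-\Delta(Y^{1+\varepsilon})\big)+o(X/\sqrt L).$$
Let $X\to\infty$ and then $\varepsilon\to0$. ∎

**Method.** We construct maps with $N/u+1=(uv-1)(3w-1)$. This reduces existence to finding a divisor of $N/u+1$ in a prescribed residue class. Erdős [8] showed that $Y$ is the threshold modulus for such problems. His count of the integers with no divisor of the form $p(kp+1)$ has a similar shape to Theorem A.

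For the converse, we show that maps with odd $N$ are of two types. Those of the first type obey a factorization of the same kind. Those of the second type lie in a summable system of arithmetic progressions.

Below, $v_p$ is the $p$-adic valuation, $\tau$ is the divisor function, and $\Omega$ counts prime factors with multiplicity. An integer is *squarefull* if no prime divides it exactly once. Implied constants may depend on $\varepsilon$.

## 2. A three-parameter family of maps

We use the standard correspondence between maps and finite groups $G$ with distinguished generators; see [5, §1] and [3, §§1–2]. The table also fixes notation $x,s_1,s_2$ common to both kinds of map. We put $z=s_1s_2$.

| | regular | bi-rotary |
|---|---|---|
| generators of $G$ | $a,b,c$ | $x,y$ |
| elements required to have order 2 | $a,b,c,ac$ | $y$ |
| vertex rotation $x$ | $bc$ | $x$ |
| $(s_1,s_2)$ | $(a,b)$ | $(y,y^x)$ |
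| vertex stabilizer | $\langle b,c\rangle$ | $\langle x\rangle$ |
| edge stabilizer | $\langle a,c\rangle$ | $\langle y\rangle$ |
| face length $m$ | $\operatorname{ord}z$ | $2\operatorname{ord}z$ |

The face stabilizer is $\langle s_1,s_2\rangle$, and the valency is $k=\operatorname{ord}x$. The numbers $V,E,F$ of vertices, edges and faces are the indices of the three stabilizers. Thus
$$N=E-V-F=Vk\Big(\frac12-\frac1k-\frac1m\Big).\tag{1}$$
If $N>0$, then $k,m\ge3$ and the last factor is at least $1/42$, so $V\le14N$. Interchanging $a$ and $c$ gives the dual of a regular map.

A *character* is a homomorphism $G\to\mathbb C^\times$. We also regard homomorphisms to $\mathbb F_p^\times$ as characters. A map is orientable if and only if some character sends $(x,s_1,s_2)$ to $(1,-1,-1)$. For a bi-rotary map, non-orientability is equivalent to $G=\langle x,z\rangle$.

The next lemma describes the familiar cyclic covers branched over the vertices; compare [4, 7].

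**Lemma 1.** *Consider a non-orientable map that is either bi-rotary, or regular with a character $\nu:(a,b,c)\mapsto(1,-1,-1)$.*

*(a) If $\gcd(w,2k)=1$, there is a non-orientable map of the same kind with $V$ vertices, valency $kw$ and face length $m$. Its group maps onto $G$, taking generators to generators.*

*(b) In the regular case, the surface also carries a bi-rotary map.*

*Proof.* (a) Let $\beta$ have order $w$. In the bi-rotary case, take $\langle\beta\rangle\times G$ with generators $\beta x,y$. In the regular case, take $\langle\beta\rangle\rtimes G$, where $g$ acts by $\beta\mapsto\beta^{\nu(g)}$, with generators $a,b,\beta c$. Here $\beta c$ is an involution commuting with $a$.

In both cases $x$ centralizes $\beta$, and the new rotation $\beta^{\pm1}x$ has order $kw$. So $\beta$ is a power of it, and the stated elements generate the group. The element $z$ is unchanged. A character with values $\pm1$ kills $\beta$, so the new map is non-orientable.

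(b) The kernel of $\nu$ is generated by $x=bc$ and $y=a$, and $yy^x=c(ab)^2c$. Since $\nu(ab)=-1$, the number $m$ is even. Hence $(x,y)$ defines a bi-rotary map with the same $V,E,F$.

A character of $\ker\nu$ with $(x,y)\mapsto(1,-1)$ would be $c$-invariant. It would therefore extend to $G$ with $c\mapsto-1$, contrary to non-orientability. So the bi-rotary map is non-orientable. ∎

**Proposition 2.** *Let $u,v,w$ be positive integers with $\gcd(v,2u)=\gcd(w,6)=1$, and let*
$$N=u\big((uv-1)(3w-1)-1\big).\tag{2}$$
*Then $S_N$ carries a regular map and a bi-rotary map.*

*Proof.* Let $\zeta=e^{\pi i/3}$, and consider the plane isometries
$$a(\xi)=1-\xi,\qquad b(\xi)=\zeta\bar\xi,\qquad c(\xi)=\bar\xi.$$
They generate $\mathbb Z[\zeta]\rtimes D$, where $D=\langle b,c\rangle$ is dihedral of order $12$. Let $G$ be the quotient by the translations in $u\mathbb Z[\zeta]$. It has order $12u^2$, and $a,b,c,ac$ are involutions in it.

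The element $bc$ has order $6$. The isometry $(ab)^2$ is translation by the unit $1-\zeta$, so $ab$ has order $2u$ in $G$. The relation $(abc)^3=1$ shows that the map is non-orientable. It is the Petrie dual of the usual triangulation of the torus with $u^2$ vertices, and $(V,E,F)=(u^2,3u^2,3u)$.

The image of $a$ in $D$ is $(bc)^3$. Hence $G$ has characters sending $(a,b,c)$ to $(1,-1,-1)$ and to $(-1,-1,1)$. Apply Lemma 1(a) with $w$, and then apply its dual with $v$. We obtain
$$(V,E,F)=(u^2v,\ 3u^2vw,\ 3uw),$$
which gives (2). The first character lifts to the resulting group, so Lemma 1(b) applies. ∎

## 3. Proof of Theorem B(a)

We need a version of Erdős's theorem [8] with an explicit error term.

**Lemma 3.** *For $0<\varepsilon<1$ there is $\eta>0$ such that the following hold uniformly for $M\le Y^{1-\varepsilon}$ and $\gcd(g,M)=1$.*

*(a) All but $O(X(\log X)^{-\eta})$ integers $n\le X$ have a divisor congruent to $g$ modulo $M$.*

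*(b) If $p$ is a prime with $v_p(M)=1$, the divisor can also be required to avoid one given class modulo $p^2$, at the cost of $O(XL/p)$ further exceptions.*

*Proof.* Let $h(n)$ be the proportion of reduced classes modulo $M$ that contain no divisor of $n$. We first prove that, for some $\eta'>0$,
$$\sum_{n\le X}\frac{h(n)}n\ll(\log X)^{1-\eta'}.\tag{3}$$

Put $\delta=\varepsilon/4$. Let $\mathcal P$ be the set of primes in $(\exp((\log X)^\delta),X]$, and let $\omega(n)$ count the primes in $\mathcal P$ that divide $n$. By Mertens' theorem and the Siegel–Walfisz theorem,
$$\sum_{r\in\mathcal P}\frac1r=(1-\delta)L+O(1),\qquad\sum_{r\in\mathcal P}\frac{\chi(r)}r=O(1)$$
for every non-principal Dirichlet character $\chi$ modulo $M$.

Apply Parseval's identity to the distribution modulo $M$ of the $2^{\omega(n)}$ squarefree divisors of $n$ composed of primes in $\mathcal P$. Each empty class deviates from the mean by $2^{\omega(n)}/\varphi(M)$. Therefore
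$$h(n)\le4^{-\omega(n)}\sum_{\chi\ne\chi_0}\prod_{\substack{r\mid n\\ r\in\mathcal P}}|1+\chi(r)|^2=2^{-\omega(n)}\sum_{\chi\ne\chi_0}f_\chi(n),$$
where $f_\chi(n)=\prod_{r\mid n,\,r\in\mathcal P}(1+\operatorname{Re}\chi(r))\ge0$. We have
$$\sum_{n\le X}\frac{f_\chi(n)}n\le\prod_{r\le X}\Big(1+\frac{f_\chi(r)}{r-1}\Big)\ll\log X.$$
So the integers with $\omega(n)\ge(1-2\delta)L$ contribute $\ll MY^{-1+2\delta}\log X\le Y^{-\varepsilon/2}\log X$ to (3).

For $0<\lambda<1$, the other integers contribute at most
$$\lambda^{-(1-2\delta)L}\sum_{n\le X}\frac{\lambda^{\omega(n)}}n\ll(\log X)^{1+(1-\delta)(\lambda-1)-(1-2\delta)\log\lambda}.$$
The exponent is less than $1$ when $\lambda$ is close to $1$. This proves (3).

All but $O(Xe^{-L/2})$ integers $n\le X$ have the form $n'r$ with $r>X^{1/L}$ prime [14, Theorem III.5.1]. Fix $n'$. If $n$ has no divisor in the class $g$, then $n'$ has none in the class $gr^{-1}$. This confines $r$ to $h(n')\varphi(M)$ reduced classes. By the Brun–Titchmarsh inequality, there are
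$$\ll\frac{h(n')XL}{n'\log X}$$
such primes $r\le X/n'$. Summing over $n'$ and using (3) proves (a).

For (b), choose one divisor $d'$ of $n'$ in each reduced class that contains one. When $d'r\equiv g\pmod M$, at most one of the $p$ lifts of the class of $r$ to the modulus $Mp$ puts $d'r$ in the forbidden class. Repeat the last estimate modulo $Mp$, with $h(n')+1/p$ in place of $h(n')$. ∎

*Proof of Theorem B(a).* Taking $u=w=1$ in (2) covers every $N\equiv3\pmod4$.

For any other $N\notin R(Y^{1-\varepsilon})$, we choose a divisor $u$ as below and write
$$n=N/u+1=2^\alpha3^\beta n_0,\qquad\gcd(n_0,6)=1.$$
We seek a factorization $n=de$ for which $v=(d+1)/u$ and $w=(e+1)/3$ satisfy Proposition 2. The condition on $w$ holds if $e$ is even and $e\equiv2$ or $5\pmod9$. In each case $d_0$ denotes a divisor of $n_0$.

1. *$N$ is even.* Let $u$ be its $2$-part, so that $\alpha\ge1$. Take $d=3^\beta d_0$, and require $d\equiv u-1\pmod{2u}$ and $e\equiv2\pmod9$.

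2. *$N\equiv1\pmod4$ and $9\mid N$.* Let $u=3$. Then $\alpha\ge2$, and $n$ is congruent modulo $9$ to $2\cdot2$, $2\cdot5$ or $5\cdot5$. Take $d=2d_0$, and require $d$ and $e$ to be congruent to these two factors.

3. *Otherwise,* $N\equiv1\pmod4$ has a prime factor $u=p\equiv3\pmod4$ with $3<p\le Y^{1-\varepsilon}$. Again $\alpha\ge2$. Take $d=2\cdot3^\beta d_0$, and require $d\equiv-1\pmod p$, $d\not\equiv-1\pmod{p^2}$ and $e\equiv2\pmod9$.

In each case it suffices that $n$ have a divisor $d_0$ in a suitable reduced class modulo $18u^2$.

Take $\eta<1/2$ from Lemma 3 for $\varepsilon/2$, and put $W=(\log X)^{\eta/4}$. We apply that lemma with $X/u+1$ in place of $X$, which changes $Y$ by a factor $1+o(1)$.

For $u\le W$, apply part (a) to all reduced classes modulo $18u^2$. The total number of exceptions is
$$\ll\sum_{u\le W}u^2\,\frac Xu\,(\log X)^{-\eta}\ll X/W^2.$$
Only $O(X/W)$ integers $N\le X$ have $2$-part greater than $W$.

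It remains to treat case 3 with $p>W$. Discard the $O(3^{-L}X/p)$ values of $n$ with $\beta>L$. For the rest, $d_0$ must lie in a reduced class modulo $18p$ and avoid one class modulo $p^2$. There are $O(L)$ possibilities for this pair of classes. By Lemma 3(b), the number of exceptions is
$$\ll\sum_{W<p\le Y}\frac Xp\Big(3^{-L}+L(\log X)^{-\eta}+\frac{L^2}p\Big)\ll\frac{XL^2}W.$$
This proves the assertion with exponent $\eta/5$. ∎

## 4. The structure of maps of odd Euler characteristic

In this section $N$ is positive and odd, so the map is non-orientable. Put $t=\gcd(V,E,F)$, which divides $N$.

We start from two standard observations; compare [7, 3]. For odd $p$, a Sylow $p$-subgroup of $G$ has a cyclic subgroup of index $p^{v_p(t)}$. Also, one of $V,E,F$ is odd, so a Sylow $2$-subgroup is cyclic or dihedral. We count the four-group as dihedral.

Let $K$ be the largest normal subgroup of odd order, and put $\bar G=G/K$. We use the following results.

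- **Feit–Thompson.** The group $K$ is solvable.
- **Burnside; Gorenstein–Walter [10].** If the Sylow $2$-subgroups are cyclic, then $\bar G$ is a $2$-group. If they are dihedral, then $\bar G$ is a $2$-group, or $\bar G=A_7$, or $\mathrm{PSL}_2(q)\le\bar G\le\mathrm{P\Gamma L}_2(q)$ with $q\ge3$ odd.
- **Hall–Higman [9, Theorem 6.3.4].** If $A$ is $p$-solvable and $O_{p'}(A)=1$, then $A/O_p(A)$ acts faithfully on $O_p(A)/\Phi(O_p(A))$.

A *face character* is a character sending both $s_1$ and $s_2$ to $-1$. We define two types of map.

- **Type I.** Either the map is regular and $\bar G$ is a four-group with involutions $\bar a,\bar b,\bar c$, or the map is bi-rotary and $\bar G=\langle\bar x\rangle$ is a cyclic $2$-group.
- **Type II.** There is no face character.

**Lemma 4.** *Up to duality of regular maps, every map has type I or type II. For a bi-rotary map of type II, $z$ has even order, and $\bar G$ is $A_7$ or contains $\mathrm{PSL}_2(q)$ with odd index.*

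*Proof.* Suppose that a regular map and its dual both have face characters. By non-orientability, their values on $(a,b,c)$ are $(-1,-1,1)$ and $(1,-1,-1)$. Together they map $\langle a,c\rangle$ onto a four-group. A Sylow $2$-subgroup containing $\langle a,c\rangle$ is $2$-generated, so this four-group is its Frattini quotient. It therefore equals $\langle a,c\rangle$, and the map has type I.

For a bi-rotary map, $x$ generates $G/G'$. So the map has type I if $\bar G$ is a $2$-group. Otherwise the Sylow $2$-subgroups are non-cyclic. Then $V$ and $E$ are even, so $F$ is odd, and the $2$-part of $\operatorname{ord}z$ is half that of $|G|$.

If $\bar G\ne A_7$, the commutator $\bar z$ lies in $\mathrm{PSL}_2(q)$. This group has non-cyclic Sylow $2$-subgroups, so its index in $\bar G$ is odd and it contains $\bar y$. Both $A_7$ and $\mathrm{PSL}_2(q)$ have abelianization of odd order. Hence every character kills $y$. ∎

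For an odd prime $p$ dividing $|G|$ but not $|\bar G|$, we use the notation
$$G^*=G/O_{p'}(G),\qquad P=O_p(G^*),\qquad U=P/\Phi(P),\qquad H=G^*/P.$$
Then $H\le\mathrm{GL}(U)$, $O_p(H)=1$ and $1\le\dim U\le v_p(t)+1$. An involution of $G$ that is trivial in $H$ is already trivial in $G^*$.

**Lemma 5.** *If $P$ is cyclic, then either $p\nmid V$, or $p\nmid F$ and there is a face character.*

*Proof.* Here $H\le\mathbb F_p^\times$. In the regular case, $G^*$ is therefore dihedral of order $2|P|$, and the image of $\langle a,c\rangle$ has order at most $2$. So $G^*$ is generated by $b,c$ or by $a,b$. These give the two alternatives.

In the bi-rotary case, if $y$ is trivial in $H$, then $G^*=\langle x\rangle$. Otherwise $y$ inverts $P$, which gives a face character and $(G^*)'=P$. The derived group is the normal closure of $z$, and every subgroup of $P$ is normal in $G^*$. So $P=\langle z\rangle$ and $p\nmid F$. ∎

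### Type I

**Proposition 6.** *For a map of type I, write $k=2j$ and $m=2l$. Then $j$ and $l$ are integers, and there is an odd positive integer $\rho$ with*
$$N=\rho\big((j-1)(l-1)-1\big).\tag{4}$$
*Moreover:*

*(a) every prime dividing $\rho$ exactly once divides $jl$;*

*(b) if $N\equiv1\pmod4$ and $9\nmid N$, then $\rho$ has a prime factor $p\equiv3\pmod4$ with $p>3$.*

*Proof.* By the definition of type I, $l=|\langle z\rangle\cap K|$ is odd, and $j$ is an integer with the same $2$-part as $E$. Put
$$\rho=\frac E{jl}=\frac{|K|}{|\langle x\rangle\cap K|\,|\langle z\rangle\cap K|}.$$
Then $V=\rho l$ and $F=\rho j$, so (4) holds.

Take a chief series of $G$ through $K$. Let $A=K_1/K_2$ be a factor below $K$, of order $p^f$. The images of $\langle x\rangle\cap K_1$ and $\langle z\rangle\cap K_1$ in $A$ have orders $p^\alpha$ and $p^\beta$, with $\alpha,\beta\in\{0,1\}$. The element $x$ centralizes the first image, and $s_1,s_2$ invert the second. So $f=\alpha=\beta=1$ would make the map orientable. It follows that $f\ge\alpha+\beta$ always, and
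$$\rho=\prod_Ap^{\,f-\alpha-\beta}\tag{5}$$
is an integer.

(a) If $v_p(\rho)=1$ and $p\nmid jl$, then $v_p(|G|)=1$, while $p$ divides both $V$ and $F$. This contradicts Lemma 5.

(b) Suppose that $9\nmid N$ and that $\rho$ has no such prime factor. We show that $N\equiv3\pmod4$.

First we note what happens if $3\mid\rho$. By (4), $v_3(\rho)=1$ and $3$ does not divide both $j$ and $l$. Hence $v_3(t)=1$, and Lemma 5 with $p=3$ gives $U=\mathbb F_3^2$. Since $|\mathrm{GL}_2(3)|=48$, the image of $K$ in $H$ is a normal $3$-subgroup, hence trivial. So $H$ is a quotient of $\bar G$, and $P$ is a Sylow subgroup of $G^*$.

*Case 1: $j$ is odd.* Then $N\equiv-\rho\pmod4$, so it suffices to exclude $3\mid\rho$.

Suppose that $3\mid\rho$, and work in $G^*/\Phi(P)$. The elements $x^2$ and $z^2$ lie in $U$. Both the vertex stabilizer and the face stabilizer map onto $\bar G$, so $\langle x^2\rangle$ and $\langle z^2\rangle$ are normal. Modulo these two subgroups, the generators commute and have order at most $2$. (In the bi-rotary case, use that $z$ has odd order.) Hence $U=\langle x^2\rangle\times\langle z^2\rangle$. So $3$ divides both $j$ and $l$, a contradiction.

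*Case 2: $j$ is even.* Then the map is bi-rotary, and its Sylow $2$-subgroups are cyclic of order at least $4$. In particular, $y$ is a square in $G$. Also $N\equiv-\rho l=-V\pmod4$. It suffices to show that $v_p(V)$ is even for every prime $p\equiv3\pmod4$.

Suppose that $p\nmid\rho$. Then $f=\alpha+\beta$ for each $p$-factor $A$ in (5). If $\beta=1$, then $y$ has eigenvalue $-1$ on $A$. Its determinant is a square in $\mathbb F_p$, so $f=2$, $\alpha=1$ and $y$ acts as $-I$. But then the line fixed by $x$ is $G$-invariant, which is impossible. Thus $p\nmid l$, and so $p\nmid V$.

The only other possibility is $p=3\mid\rho$. Since $G^*$ is not cyclic, $y$ is non-trivial in $H$. Hence $H\cong\bar G$ is generated by $x$ and has order at least $4$, so it is irreducible on $\mathbb F_3^2$.

The group $P$ is non-cyclic and has a cyclic maximal subgroup. If $|P|>9$, it has exactly one non-cyclic maximal subgroup [9, §5.4], contrary to irreducibility. So $P=U$. As $x$ fixes no non-zero vector of $U$, we get $3\nmid k$ and $v_3(V)=2$. ∎

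### Type II

**Lemma 7.** *For a map of type II:*

*(a) $|\langle z\rangle\cap K|$ divides $t^2$;*

*(b) if a prime $p$ divides $V$ but not $|\bar G|$, then $p^2\mid V$.*

*Proof.* (a) Fix an odd prime $p$, put $i=v_p(t)$, and work modulo $O_{p'}(K)$. The group $Q=O_p(K)$ has a cyclic subgroup of index at most $p^i$. That subgroup is subnormal, so it contains all $p^i$-th powers in $Q$. These powers therefore generate a cyclic normal subgroup $C$ of $G$.

By Hall–Higman, $K/Q$ embeds in $\mathrm{GL}_{i+1}(p)$. Its $p$-elements have order dividing $p^i$, because $p^i\ge i+1$. So $g^{p^{2i}}\in C$ for every $p$-element $g$ of $K$.

If $p^{2i+1}$ divided $|\langle z\rangle\cap K|$, then $\langle z\rangle$ would contain a normal subgroup of $G$ of order $p$. Both $s_1$ and $s_2$ would invert it, giving a face character.

(b) Suppose that $v_p(V)=1$. By Lemma 5, $\dim U=2$.

In the bi-rotary case, $y$ is non-trivial in $H$, since $G^*$ is not cyclic. Its determinant is not $-1$, so it acts as $-I$. Then $H$ is abelian and has a character sending $y$ to $-1$, a contradiction.

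In the regular case, $G^*$ is neither cyclic nor dihedral, so $a,b,c$ are non-trivial in $H$. The determinant is not a face character, so $a$ or $b$ acts as $-I$. If $H$ were triangularizable, one of its two diagonal characters would be a face character. Thus $H$ is irreducible.

This excludes $b=-I$, as $H$ would then be generated by commuting involutions. So $a=-I$, and $\langle x\rangle$ is a normal subgroup of $H$ of $2$-power index. It is non-trivial, since otherwise $H=\langle b,-I\rangle$ would be reducible.

It follows that $x$ fixes no non-zero vector of $U$. Also $p\nmid|H|$, because $O_p(H)=1$. The $p$-part of $x$ in $G^*/\Phi(P)$ thus lies in $C_U(x)=0$. Hence $p^2\mid V$, a contradiction. ∎

**Proposition 8.** *Let $\mathcal T$ be the set of pairs $(V,m)$ that occur for maps of type II. Then*
$$\sum_{(V,m)\in\mathcal T}V^{-3/4}<\infty.$$

*Proof.* Suppose first that $\bar G$ is a $2$-group. Then the map is regular and $\bar G$ is dihedral. As there is no face character, $\bar a$ or $\bar b$ lies in $\Phi(\bar G)$. The second possibility would give $\bar G=\langle\bar a,\bar c\rangle$ and $\bar b=1$, which is impossible. So $\bar a$ is central and $\bar G=\langle\bar b,\bar c\rangle$. Consequently
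$$V\text{ is odd and }\operatorname{ord}\bar z=2.\tag{6}$$

Put $n=2$ in this case, $n=|A_7|$ if $\bar G=A_7$, and $n=|\mathrm{P\Gamma L}_2(q)|\le q^4$ otherwise. By Lemma 7, $m$ divides $2nV^2$, and $V=V_1V_2$, where every prime factor of $V_1$ divides $n$, and $V_2$ is squarefull and coprime to $n$.

Cyclic and dihedral subgroups of $\mathrm{PSL}_2(q)$ have order at most $2q$. In the last case, the image of the vertex stabilizer therefore has index at least $(q^2-1)/4$ in $\bar G$. This index divides $V_1$.

In all cases $n\ll V^2$. So, given $n$ and $V$, there are $O(V^{1/12})$ choices of $m$. The sum of $V_2^{-2/3}$ over squarefull numbers converges. The sum of $V_1^{-2/3}$ converges for each fixed $n$, and for the $n$ belonging to $q$ it is
$$\ll q^{-6/5}\sum_{V_1}V_1^{-1/15}\le q^{-6/5}\prod_{p\mid n}(1-p^{-1/15})^{-1}=q^{-6/5+o(1)}.$$
This is summable over $q$. ∎

**Lemma 9.** *If a map of type II has $t=1$, then $N\equiv2\pmod3$.*

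*Proof.* By Lemma 7(a), $z$ and $\bar z$ have the same order. Since $m\ge3$, (6) shows that $\bar G$ is not a $2$-group. All Sylow subgroups of odd order are cyclic, so $\bar G$ is $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ with $q$ prime. Also, $t=1$ implies that
$$|\bar G|\ \text{ divides }\ \operatorname{lcm}(2\operatorname{ord}\bar x,\ 2\operatorname{ord}\bar z,\ 4).$$

Suppose that $q\ge5$, and let $q'$ be the one of $q\pm1$ that is congruent to $2$ modulo $4$. Element orders in $\mathrm{PGL}_2(q)$ divide $q$, $q-1$ or $q+1$. So one of $\bar x,\bar z$ has order $q$, and the other has order $q'/2$ or $q'$. Then $|\bar G|\le2qq'$, which forces $\bar G=A_5$ with the two orders equal to $3$ and $5$.

Lemma 4 excludes this for bi-rotary maps. In the regular case $G$ has no non-trivial character, so the dual map also has type II. Lemma 7(a) then gives $\{k,m\}=\{3,5\}$, contrary to $N>0$.

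Thus $q=3$. In the bi-rotary case $\bar G=A_4$, the element $\bar x$ has order $3$, and $m=4$.

In the regular case $\bar G=S_4$, since it is generated by involutions. The permutation $\bar b$ is odd, because the commuting elements $a,c$ cannot generate the quotient $S_3$. The sign is not a face character, so $\bar a$ is even. Hence $\bar x$ has order $3$ and $\bar z$ is odd. Since $m\ge3$, we again get $m=4$.

In both cases $v_2(V)=2$. An odd prime dividing $V$ would not divide $F$, and so would divide $m$. Hence $V=4$, and (1) gives $N=k-4$ with $3\mid k$. ∎

## 5. Maps of type I are rare in $R(Y^{1+\varepsilon})$

We use two published estimates. For fixed $1<\lambda<2$, we have $\sum_{n\le Z}\lambda^{\Omega(n)}\ll Z(\log Z)^{\lambda-1}$ [14, Chapter II.6]. Hence, for fixed $0<\delta<1$, there is $\eta>0$ such that
$$\#\{n\le Z:\Omega(n)>(1+\delta)L\}\ll Z(\log X)^{-\eta}\qquad(2\le Z\le X).\tag{7}$$

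A special case of Shiu's theorem [13] states that, uniformly for $D\ge\max(2,M^3)$,
$$\sum_{d\le D,\ d\equiv-1\,(M)}2^{-\Omega(d)}\ll\frac D{\varphi(M)\sqrt{\log D}}.$$
For every $D\ge1$, this sum has at most $2D/M$ terms. Using that bound for the smaller $D$, we obtain
$$\sum_{d\le D,\ d\equiv-1\,(M)}2^{-\Omega(d)}\ll\frac{LD}{M\sqrt{\log2D}}\qquad(D\ge1,\ M\le\log^2X).\tag{8}$$

**Proposition 10.** *Only $O(X/L)$ integers $N\le X$ in $R(Y^{1+\varepsilon})$ arise from maps of type I.*

*Proof.* Discard the $O(X/L)$ integers with a squarefull divisor greater than $L^2$. In (4), write $\rho=\sigma u$, where $u$ is the product of the primes dividing $\rho$ exactly once. Then $\sigma\le L^2$.

By Proposition 6(b), $\rho$ has a prime factor greater than $Y^{1+\varepsilon}$, so $u>Y^{1+\varepsilon}$. By Proposition 6(a), $u=u_1u_2$ with $u_1\mid j$ and $u_2\mid l$. Thus $N=\sigma u(n-1)$, where
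$$n=de\le Z:=2X/u,\qquad d\equiv-1\pmod{u_1},\qquad e\equiv-1\pmod{u_2},$$
and $d=j-1$ and $e=l-1$ are positive. For each $u$ there are at most $L^2\tau(u)$ choices of $(\sigma,u_1,u_2)$.

The number of pairs $(d,e)$ is $O(Z\log X/u)$. So the range $u>\log^2X$ contributes
$$\ll L^2X\log X\sum_{u>\log^2X}\frac{\tau(u)}{u^2}\ll\frac{XL^3}{\log X}.$$

Now let $u\le\log^2X$, and put $\delta=\varepsilon/2$. By (7), the integers $n$ with $\Omega(n)>(1+\delta)L$ contribute $O(XL^4(\log X)^{-\eta})$ in total.

For the other $n$ we have $1\le Y^{1+\delta}2^{-\Omega(d)-\Omega(e)}$. Split the range of $d$ into intervals $[2^i,2^{i+1})$, for $0\le i\le I=\lfloor\log_2Z\rfloor$, and apply (8) to both $d$ and $e$. For given $u_1,u_2$, the number of these $n$ is
$$\ll Y^{1+\delta}\frac{L^2Z}u\sum_{i=0}^I\frac1{\sqrt{(i+1)(I-i+1)}}\ll\frac{Y^{1+\delta}L^2X}{u^2}.$$
Their total contribution is therefore
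$$\ll XL^4Y^{1+\delta}\sum_{u>Y^{1+\varepsilon}}\frac{\tau(u)}{u^2}\ll XL^5Y^{-\varepsilon/2}.$$
All three contributions are $o(X/L)$. ∎

## 6. Proof of Theorem B(b)

Put $R=R(Y^{1+\varepsilon})$. This set has $\asymp X/\sqrt L$ elements up to $X$, so the integers counted in Proposition 10 are negligible in it.

For $(V,m)\in\mathcal T$, let $\mathcal N(V,m)$ be the set of positive $N$ such that $S_N$ carries a map in $\mathcal C$ with $V$ vertices and face length $m$. By Lemma 4 and Proposition 10, apart from a negligible set, the non-gaps in $R$ are exactly the elements of $R$ lying in some $\mathcal N(V,m)$.

By (1), the elements of $\mathcal N(V,m)$ have the form
$$N=\kappa k-V,\qquad\kappa=V\Big(\frac12-\frac1m\Big)\ge\frac V6.\tag{9}$$
So they lie in one residue class whose modulus, the numerator of $\kappa$, is at least $V/6$.

**Step 1: a uniform tail bound.** For fixed $T\ge3$, let $\mathcal B_T$ be the set of integers congruent to $1$ modulo $12$ that have no prime factor at most $T$. Let $R^*$ be either $R$ or $R\cap\mathcal B_T$, and let $\Delta^*$ be its density.

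The set $R^*$ has period $X^{o(1)}$ and is defined by independent conditions at different primes. Inside it, a class modulo $p^i$ has relative density at most $1/\varphi(p^i)$ if $p>3$, and at most $2/\varphi(p^i)$ if $p\le3$. So, uniformly in $M$, a class modulo $M$ contains at most
$$4X\Delta^*/\varphi(M)+X^{o(1)}$$
elements of $R^*$ up to $X$.

Only pairs with $V\le14X$ contribute integers $N\le X$. By Proposition 8 there are $O(X^{3/4})$ such pairs. Also $\varphi(M)\gg M^{3/4}$. Hence the proportion of $R^*\cap[1,X]$ covered by the sets $\mathcal N(V,m)$ with $V>T$ is at most
$$C_1\sum_{(V,m)\in\mathcal T,\ V>T}V^{-3/4}+o(1),\tag{10}$$
where $C_1$ is absolute. The sum tends to $0$ as $T\to\infty$.

**Step 2: existence of the limit.** For a periodic set $\mathcal A$, let $\mu(\mathcal A)$ be its relative density in $R(B)$ for large $B$. By the Chinese remainder theorem, this is independent of $B$ once $B$ exceeds the period.

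Call a set *tame* if, for every $\delta>0$, it agrees with some periodic set outside a periodic set of $\mu$-measure less than $\delta$, apart from $X^{o(1)}$ integers up to $X$. Finite unions of tame sets are tame. The proportion of $R\cap[1,X]$ lying in a tame set converges to a limit independent of $\varepsilon$. By (10), it therefore suffices to show that each $\mathcal N(V,m)$ is tame. We may treat the two kinds of map separately.

Let $\Sigma$ be the set of primes dividing $2m\cdot V!$. Write each valency as $k=k_\Sigma k'$, where $k_\Sigma$ is its $\Sigma$-part. Valencies with $k'=1$ account for only $X^{o(1)}$ integers $N\le X$.

Suppose that $k'>1$, and let $C$ be the subgroup of $\langle x\rangle$ of order $k'$. Since $k'$ is coprime to $V!$, the group $C$ lies in the kernel of the action on vertices. This kernel lies in the vertex stabilizer, where $C$ is the only subgroup of its order. Hence $C$ is normal in $G$.

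The quotient $G/C$ defines a non-orientable map with the same $V$ and $m$, and with valency $k_\Sigma$. In the regular case, the action on a subgroup of $C$ of prime order gives a character of $G/C$ sending $b$ and $c$ to $-1$. By non-orientability it sends $a$ to $1$. In both cases Lemma 1(a) shows that $k_\Sigma w$ is a valency for every $w$ with no prime factor in $\Sigma$.

So, when $k'>1$, whether $k$ is a valency depends only on $k_\Sigma$. If $v_p(k)<i$ for all $p\in\Sigma$, then $k_\Sigma$ is determined by $k$ modulo $\prod_{p\in\Sigma}p^i$. By (9), the remaining $k$ give integers $N$ in at most $|\Sigma|$ residue classes, each of modulus at least $2^iV/6$. Their $\mu$-measure tends to $0$ as $i\to\infty$.

Thus $\mathcal N(V,m)$ is tame. The proportion of gaps in $R\cap[1,X]$ therefore tends to a limit $\theta_{\mathcal C}$ independent of $\varepsilon$.

**Step 3: positivity.** Choose $T$ so that the first term in (10) is less than $1/2$. Suppose that $N\in\mathcal B_T$ arises from a map of type II. Since $N\equiv1\pmod3$, Lemma 9 gives $t>1$. As $t$ divides both $N$ and $V$, we get $V\ge t>T$.

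Apply (10) with $R^*=R\cap\mathcal B_T$. Together with Proposition 10, it shows that a proportion at least $1/2-o(1)$ of $R^*\cap[1,X]$ consists of gaps. Hence
$$\theta_{\mathcal C}\ge\tfrac12\,\mu(\mathcal B_T)>0.$$
This completes the proofs of Theorems B and A. ∎
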